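# The Clausius–Mossotti expansion to all orders without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duerinckx and Gloria proved the first-order Clausius–Mossotti formula for arbitrary stationary ergodic inclusions, with error $O(\lambda_2|\log\lambda_2|)$. We prove the expansion to every order $k$, with no mixing or separation assumption. If the $j$-point intensities are $O(\varepsilon^j)$ for $j\le 2k$, the remainder is $O(\varepsilon^{k+1}|\log\varepsilon|^k)$. Both the power $k$ of the logarithm and the number $2k$ of intensities in our theorem are optimal. We also remove the logarithm from the first-order error for the trace of the effective conductivity.

## 1. Setting and results

### 1.1 Setting

Let $d\ge1$, let $B(x)=x+B$ be the unit ball at $x$, and let $Q_L=[-L/2,L/2)^d$. Let $A_1$ be a constant matrix and $A_2(\cdot)$ a random matrix field, not necessarily symmetric, with $\xi\cdot A_i\xi\ge\kappa|\xi|^2$ and $|A_i|\le1/\kappa$.

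Let $\mathcal P$ be a simple point process whose points carry measurable inclusions $I_x\subset B(x)$, which may overlap. We assume that $(\mathcal P,(I_x),A_2)$ is jointly stationary. For $Y\subset\mathcal P$ set
$$A^Y=A_1+\mathbf 1_{\bigcup_{x\in Y}I_x}(A_2-A_1).$$
The effective conductivity is $\bar Ae=\mathbb E[A^{\mathcal P}(e+\nabla\phi_e)]$. Here $\nabla\phi_e$ is the stationary, centered, square-integrable gradient for which $A^{\mathcal P}(e+\nabla\phi_e)$ is divergence-free.

The *classical model* is $I_x=B(x)$, $A_1=\mathrm{Id}$, $A_2=\beta\,\mathrm{Id}$ with $\beta>0$. The case $A_1=\alpha\,\mathrm{Id}$ follows by scaling. In this model, $\varphi$ denotes the volume fraction and
$$\tau=\frac{d(\beta-1)}{\beta+d-1}.$$

**Intensities.** Take $\ell=1$. If distinct points are almost surely at sup-distance at least $\ell_0>1$, one may instead take $\ell=\ell_0$. With $\sum^{\ne}$ a sum over distinct points, set
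$$f_j(z_1,\dots,z_j)=\ell^{-dj}\,\mathbb E\sum^{\ne}_{x_1,\dots,x_j\in\mathcal P}\prod_{i}\mathbf 1_{z_i+Q_\ell}(x_i),\qquad \lambda_j=\sup f_j .$$
For the appropriate choice of $\ell$, these intensities are bounded by constant multiples of those in [1, 2].

**Cluster coefficients.** Identify $Q_L$ with the torus $\mathbb T_L$, where $L\ge4\ell$, and put $\mathcal P_L=\mathcal P\cap Q_{L-2\ell}$. For finite $Y\subset\mathbb T_L$, let $E^Y=e+\nabla\phi$ be the periodic field with $\nabla\cdot A^YE^Y=0$. Define
$$M_L(Y)e=\int_{\mathbb T_L}(A^Y-A_1)E^Y,\qquad m_L(X)=\sum_{Y\subset X}(-1)^{|X\setminus Y|}M_L(Y).$$
We write $M,m$ for the same quantities on $\mathbb R^d$. As in [2], the cluster coefficients and the remainder are
$$\bar A^{(j)}_L=L^{-d}\,\mathbb E\sum_{X\subset\mathcal P_L,\ |X|=j}m_L(X),\qquad \bar A^{(j)}=\lim_{L\to\infty}\bar A_L^{(j)},\qquad \mathcal R_k=\bar A-A_1-\sum_{j=1}^k\bar A^{(j)}.$$
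Thus $\bar A^{(j)}$ involves only $j$-point statistics and problems with at most $j$ inclusions.

### 1.2 Previous results

For general stationary ergodic processes, the best result I know is that of Duerinckx and Gloria [1]. It is of first order. In the classical model, their proof gives
$$|\bar A-(1+\tau\varphi)\mathrm{Id}|\lesssim\lambda_2\log(2+\lambda_1/\lambda_2).\tag{1.1}$$

Higher-order expansions of the conductivity are known for special one-parameter families: Bernoulli deletion [4], Poisson processes [5, 6], and dilations (Pertinand; see [1]).

For general dilute processes, higher orders have been studied for the related effective viscosity problem; see [7] for second order. For uniformly separated particles that are $\alpha$-mixing at an algebraic rate, Duerinckx and Gloria [2], [3, Theorem 3] bound the $k$-th remainder by
$$C\sum_{j=k}^{2k}\lambda_{j+1}|\log\lambda_1|^{j}.\tag{1.2}$$
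The memoir [2] also gives an explicit renormalization under decay assumptions on correlations.

In [3, §3.5] they remark that mixing seems disconnected from the question of dilute expansions, and they ask whether the logarithms are optimal. They show that the logarithm in the second coefficient is optimal in general, and that it is absent for isotropic processes with decaying correlations.

### 1.3 New results

Unless stated otherwise, constants depend only on $d,k,\kappa$.

**Theorem 1.** Let $k\ge1$.

**(i) No mixing.** Suppose that, for some $\Lambda>0$ and $0<\varepsilon\le\frac12$,
$$\lambda_j\le\Lambda\varepsilon^{j-1}\qquad(1\le j\le2k).\tag{1.3}$$
Then $\bar A^{(1)},\dots,\bar A^{(k)}$ exist, and
$$|\mathcal R_k|\le C\Lambda\,(\varepsilon|\log\varepsilon|)^k.$$

**(ii) Algebraic decorrelation.** Suppose instead that $\ell=1$, $0<\lambda_1\le\frac12$, $\lambda_j\le K$ for $j\le2k$, and, for some $\eta>0$,
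$$|f_{i+j}(z,z')-f_i(z)f_j(z')|\le K\big(1+\min_{a,b}|z_a-z_b'|\big)^{-\eta}\qquad(i+j\le2k).\tag{1.4}$$
Then the coefficients exist, and $|\mathcal R_k|\le C_{K,\eta}\,\lambda_{k+1}|\log\lambda_1|^k$.

The theorems of [1] are the case $k=1$ of (i), with $\Lambda=\lambda_1+2\lambda_2$ and $\varepsilon=\lambda_2/\Lambda$. Indeed, in their setting $\bar A^{(1)}=\lambda_1\mathbb E M(\{0\})$ and $|\varphi-\lambda_1|B||\lesssim\lambda_2$.

Condition (1.4) holds for uniformly separated, algebraically $\alpha$-mixing processes. So (ii) shows that, for conductivity, only the first term of (1.2) is needed. We do not treat viscosity here.

**Theorem 2 (optimality).** Consider the classical model with $d\ge2$ and $\beta\ne1$. For every small $\varepsilon$ there are stationary processes with finite range of dependence and the following properties. All constants are independent of $\varepsilon$.

**(a)** For $k\ge1$, there are two processes $\mathcal P^\pm$ with the same factorial moment measures up to order $k$, satisfying (1.4) and $\lambda_j\simeq_j\varepsilon^j$ for all $j$, such that
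$$|\bar A(\mathcal P^+)-\bar A(\mathcal P^-)|\ge c\,\varepsilon^{k+1}|\log\varepsilon|^k.$$

**(b)** For $k\ge2$ and $\Lambda=\varepsilon^{8k}$, there is a process with $|\log\lambda_1|\simeq|\log\varepsilon|$ such that
$$\lambda_j\le C_j\Lambda\varepsilon^{\min(j,2k-1)-1}\ \text{ for all }j,\qquad |\mathcal R_k|\ge c\,\Lambda\varepsilon^{k-\frac1{2k-1}}.$$

By (a), no formula using only correlations of order at most $k$ can improve the order of the error in Theorem 1. By (b), $2k$ cannot be replaced by $2k-1$ in (1.3). Part (b) also shows that for $k\ge2$, unlike $k=1$, a bound of the form (1.2) fails by a power for general ergodic processes.

The last result sharpens (1.1) with no additional hypothesis.

**Theorem 3.** In the classical model, every stationary process satisfies
$$\Big|\tfrac1d\operatorname{tr}\bar A-1-\tau\varphi\Big|\le C\lambda_2 .$$
In particular, (1.1) holds without the logarithm whenever $\bar A$ is scalar.

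### 1.4 Method and standard facts

Let $\mathcal P^{(p)}$ be obtained by keeping each point independently with probability $p$. The use of this thinning to generate cluster coefficients comes from [4, 2]. Our main observation is that the coefficients never need to be estimated. It suffices to approximate $p\mapsto\bar A(\mathcal P^{(p)})$ by *some* polynomial of degree $k$. An iteration in the style of Campanato [8] then identifies the Taylor polynomial. This freedom lets us discard crowded points before using a classical multiple-scattering expansion, as in [9].

We use two standard facts.

**(F1) Singular integrals** [10]. On $\mathbb T_L$ or $\mathbb R^d$, let $\Gamma f=\nabla v$, where $-\nabla\cdot A_1\nabla v=\nabla\cdot f$. Then $\Gamma$ is bounded on $L^q$ for $1<q<\infty$. Off the origin, its kernel is $A_1$-harmonic and $O(|z|^{-d})$. By scaling, these bounds are uniform in $L$.

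On bounded sets, the periodic and whole-space kernels differ by $O(L^{-d})$. With the energy estimate, this gives $M_L(Y)\to M(Y)$, uniformly for $Y$ in a bounded region.

**(F2) Qualitative homogenization** [11, 12]. For a stationary ergodic uniformly elliptic field $A$, almost surely $A(L\cdot)$ H-converges to $\bar A$. H-convergence is local, and it gives weak convergence of gradients and fluxes regardless of boundary conditions. Consequently
$$L^{-d}\,\mathbb EM_L(\mathcal P_L)\to\bar A-A_1.\tag{1.5}$$
By ergodic decomposition and bounded convergence, (1.5) needs only stationarity.

## 2. A deterministic polynomial approximation

For a matrix-valued function $g$ on $[0,1]$, define the seminorm
$$[g]_k=\inf_{\deg P\le k}\ \sup_{[0,1]}|g-P|.$$
Fix a finite set $X\subset\mathbb T_L$, its inclusions, and $A_2$. Distances are taken on the torus. Averaging over the thinning only, put
$$g_X(p)=\mathbb E\,M_L(X^{(p)})=\sum_{Y\subset X}p^{|Y|}m_L(Y).\tag{2.1}$$

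Let $r=r(d,k,\kappa)\ge4$ be a constant, chosen in Step 2 below, and let $R_0=2kr$. Let either $R=\infty$, or $R\ge R_0$ with $L/R\in\mathbb N$. Define
$$w(x,y)=\min\Big(1,\frac{r^d}{|x-y|^{d}}\Big)\mathbf 1_{|x-y|\le2R},\qquad W_j(x_1)=\sum^{\ne}_{x_2,\dots,x_j\in X\setminus\{x_1\}}\ \prod_{i=2}^j\sum_{l<i}w(x_l,x_i),$$
with $W_1=1$.

If $R<\infty$, partition $\mathbb T_L$ into cubes $Q$ of side $R$, and regard functions of $Q$ as piecewise constant functions on $\mathbb T_L$. For $1\le j\le k+1$ set
$$\theta_j(Q)=R^{-d}\sum_{x\in X\cap Q}W_j(x),\qquad\Theta_j=\|\theta_j\|_{L^{(k+1)/j}(\mathbb T_L)}.$$
Finally, set
$$\mathcal E_R(X)=\sum_{m\ge1}\ \sum_{\substack{j_1+\dots+j_m=k+1\\ j_i\ge1}}\Theta_{j_1}\cdots\Theta_{j_m},\qquad \mathcal E_\infty(X)=\sum_{x\in X}W_{k+1}(x).$$

**Proposition 4.** $[g_X]_k\lesssim\mathcal E_R(X)$.

*Proof.* We first take $R<\infty$. Let $e,e'$ be unit vectors. Until $r$ is fixed, constants do not depend on $r$.

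**Step 1: good points and blocks.** Call $x\in X$ *bad* if $W_{k+1}(x)\ge1$, and let $G$ be the set of remaining, *good*, points. There are at most $\sum_xW_{k+1}(x)=\Theta_{k+1}$ bad points. Every good $x$ satisfies
$$\sum_{y\in X\setminus\{x\}}w(x,y)<k.\tag{2.2}$$
Otherwise, since $w\le1$, we would have $W_{k+1}(x)\ge\sum^{\ne}_{y_1,\dots,y_k\ne x}\prod_iw(x,y_i)\ge k!$.

Join good points at distance at most $r$, and call the connected components *blocks*. A block has at most $k$ points. Otherwise we could list $k+1$ of its points, each after the first within $r$ of an earlier one, and the first would be bad.

Choose a root $x_b$ in each block $b$, and write $b\in Q$ if $x_b\in Q$. Roots are $r$-separated, so
$$R^{-d}\,\#\{b\in Q\}\le\min(\theta_1(Q),Cr^{-d}).\tag{2.3}$$
The sets $D_b=\bigcup_{x\in b}B(x)$ are disjoint. Put $w(b,b')=\sum_{x\in b,y\in b'}w(x,y)$. By (2.2), $\sum_{b'}w(b,b')\le k(k+1)$.

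For a family $v=(v_b)$ with $v_b\in L^2(D_b)^d$, define
$$|v|_\infty(Q)=\max_{b\in Q}\|v_b\|,\qquad |v|_1(Q)=R^{-d}\sum_{b\in Q}\|v_b\|,$$
where an empty maximum is $0$. For $a\ge0$, let $a^*(Q)$ be the maximum of $a$ over cubes within distance $3kR$ of $Q$. The map $a\mapsto a^*$ is bounded on every $L^q$.

**Step 2: near and far fields.** Let $\psi$ be a smooth probability density supported in $\frac12B$ and depending only on $z\cdot(A_1+A_1^T)^{-1}z$. Let $S$ be convolution with $R^{-d}\psi(\cdot/R)$, and put
$$\Gamma^{\rm f}=S\Gamma S,\qquad\Gamma^{\rm n}=\Gamma-\Gamma^{\rm f}.$$
The kernel of $\Gamma^{\rm f}$ is $O(R^{-d})$ by the $L^2$ bound on $\Gamma$. By the mean value property, it equals the kernel of $\Gamma$ for $|z|>R$. Thus $\Gamma^{\rm n}$ is bounded on $L^2$, and $|\Gamma^{\rm n}(z)|\lesssim|z|^{-d}\mathbf 1_{|z|\le R}$.

Let $h_v(Q)$ be the supremum of $|\Gamma^{\rm f}\sum_bv_b|$ over the $R$-neighborhood of $Q$. For $1<q<\infty$, (F1) gives
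$$\|h_v\|_q\lesssim\Big\|\Gamma S\sum_bv_b\Big\|_q\lesssim_q\Big\|S\sum_bv_b\Big\|_q\lesssim\big\||v|_1\big\|_q.\tag{2.4}$$

Now fix $Y\subset G$, and let $V_b=A^{Y\cap b}-A_1$. Define an operator $t_b$ on $L^2(D_b)^d$ by
$$t_bu=V_b(u+\nabla v),\qquad-\nabla\cdot(A_1+V_b)\nabla v=\nabla\cdot V_bu\quad\text{in }\mathbb T_L.$$
It depends on $Y$ only through $Y\cap b$, and $\|t_b\|\lesssim1$ by the energy estimate.

Put $\sigma_b=V_bE^Y$, so that $E^Y=e+\Gamma\sum_b\sigma_b$. Let $u_b$ be the restriction of $e+\sum_{b'\ne b}\Gamma\sigma_{b'}$ to $D_b$. Then $\sigma_b=t_bu_b$, as one sees by taking $\nabla v=\Gamma\sigma_b$. With $t=\operatorname{diag}(t_b)$, we obtain
$$u=e+\mathsf Ntu+\mathsf Ftu,\qquad e'\cdot M_L(Y)e=\langle e',tu\rangle,\tag{2.5}$$
where
$$\mathsf F_{bb'}=\mathbf 1_{D_b}\Gamma^{\rm f}\mathbf 1_{D_{b'}}\ \ (\text{all }b,b'),\qquad \mathsf N_{bb'}=\mathbf 1_{D_b}\Gamma^{\rm n}\mathbf 1_{D_{b'}}\ \ (b\ne b'),\qquad\mathsf N_{bb}=-\mathsf F_{bb}.$$
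The operators $\mathsf N,\mathsf F$ do not depend on $Y$. The kernel bounds give
$$\|\mathsf N_{bb'}t_{b'}\|\le n(b,b'):=Cr^{-d}w(b,b'),$$
which vanishes if $|x_b-x_{b'}|>3R$.

Write $U=|u|_\infty$ and $h=h_\sigma$. By (2.5), $U\le C_1(1+h+r^{-d}U^*)$. If $C_1r^{-d}\le\frac12$, then $H=(U-2C_1)_+$ satisfies
$$H\le C_1(h+r^{-d}H^*).$$
By (2.3), $|\sigma|_1\lesssim\theta_1+r^{-d}H$. Hence (2.4) gives $\|h\|_{k+1}\lesssim\Theta_1+r^{-d}\|H\|_{k+1}$.

Fix $r$ so large that the terms containing $H$ can be absorbed and that $\sum_{b'}n(b,b')\le\frac12$. Then, uniformly in $Y\subset G$,
$$|u|_\infty\lesssim1+H,\qquad\|H\|_{k+1}+\|h\|_{k+1}\lesssim\Theta_1.\tag{2.6}$$

**Step 3: a stopped expansion.** A *walk* $\gamma$ is a sequence of blocks $b_0,\dots,b_s$, with $s\ge0$, in which each step has a label $\mathsf K_i\in\{\mathsf N,\mathsf F\}$. Its operator is
$$T_\gamma=t_{b_0}(\mathsf K_1)_{b_0b_1}t_{b_1}\cdots(\mathsf K_s)_{b_{s-1}b_s}t_{b_s}.$$
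A *near walk* has only $\mathsf N$-steps. Its *size* is the total number of points in the distinct blocks it visits. The $\mathsf F$-steps cut any walk into near walks, and its *degree* is the sum of their sizes.

Iterate (2.5), stopping each walk as soon as its degree exceeds $k$. A walk of degree at most $k$ has fewer than $k$ far steps. The sum of $\|T_\gamma\|$ over such walks of length $s$ is therefore $O_X((1+s)^k2^{-s})$, so the iteration converges. It gives
$$e'\cdot M_L(Y)e=\sum_{\deg\gamma\le k}\langle e',T_\gamma e\rangle+\sum_{m\ge1}\ \sum_{j_1+\dots+j_m=k+1}\big\langle e',T_{j_1}\mathsf F\cdots T_{j_{m-1}}\mathsf F\,\widehat T_{j_m}u\big\rangle.\tag{2.7}$$
Here $T_j$ is the sum of $T_\gamma$ over near walks of size $j$. Similarly, $\widehat T_j$ is the sum over near walks whose size first becomes at least $j$ at their final position.

Each term of the first sum depends on at most $k$ of the indicators $\mathbf 1_{x\in Y}$. For $Y=G^{(p)}$, the expectation of that sum is thus a polynomial in $p$ of degree at most $k$.

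**Step 4: the second sum in (2.7).** Let $W_j^G\le W_j$ be defined using only good points. We claim that
$$\sum_{b'}\big(\|(T_j)_{bb'}\|+\|(\widehat T_j)_{bb'}\|\big)\lesssim W_j^G(x_b).\tag{2.8}$$
List the distinct blocks of a contributing walk in order of first visit, as $c_1=b,c_2,\dots,c_m$. Then
$$|c_1|+\dots+|c_{m-1}|<j\le|c_1|+\dots+|c_m|.$$
Between two first visits, or after the last one, the moves among previously visited blocks have total $n$-weight at most $\sum_s2^{-s}=2$. Hence the walks with a given list contribute at most
$$C\prod_{i=2}^m\sum_{l<i}w(c_l,c_i)=C\sum_{y_2\in c_2,\dots,y_m\in c_m}\ \prod_{i=2}^m\ \sum_{x\in c_1\cup\dots\cup c_{i-1}}w(x,y_i).$$

Put $y_1=x_b$. Enumerate each $c_i$ starting from $y_i$, so that each later point is within $r$ of an earlier point of $c_i$. Concatenate these enumerations and keep the first $j$ points. The resulting tuple contains every $y_i$ and determines all the pairs $(c_i,y_i)$. Its weight in $W_j^G(x_b)$ is at least the product on the right, because the other points contribute factors at least $1$. This proves (2.8).

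For $j\le k+1$, these walks end within $3kR$ of their starting root. Moreover, (2.2) gives $W_j^G\lesssim W_{j-1}^G$ for $j\ge2$. Set $\theta_0=\Theta_0=1$. Using (2.6), and (2.3) when $j=1$, we obtain
$$|T_jv|_1\lesssim\theta_j\,|v|_\infty^*,\qquad|\widehat T_ju|_1\lesssim\theta_j+\theta_{j-1}H^*.$$
Hölder's inequality and (2.6) now give
$$\big\||\widehat T_ju|_1\big\|_{(k+1)/j}\lesssim\Theta_j+\Theta_{j-1}\Theta_1.$$
For $i,j\ge1$ with $i+j\le k+1$, the exponent $(k+1)/j$ lies in $(1,\infty)$. Since $|\mathsf Fv|_\infty\lesssim h_v$, Hölder's inequality and (2.4) give
$$\big\||T_i\mathsf Fv|_1\big\|_{(k+1)/(i+j)}\lesssim\Theta_i\,\big\||v|_1\big\|_{(k+1)/j}.$$
Apply these bounds from right to left, and finish with $|\langle e',v\rangle|\lesssim\||v|_1\|_1$. The second sum in (2.7) is then $O(\mathcal E_R(X))$. Therefore
$$[g_G]_k\lesssim\mathcal E_R(X).\tag{2.9}$$

**Step 5: restoring the bad points.** Let $Y'\subset X$ and $Y=Y'\cap G$. Let $D$ be the union of the unit balls around bad points. Let $E^Y_*$ be the field with mean $e'$ for the transposed coefficient $(A^Y)^T$. Testing the equations gives
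$$e'\cdot(M_L(Y')-M_L(Y))e=\int_DE_*^Y\cdot(A^{Y'}-A^Y)E^{Y'},\qquad\|E^{Y'}-E^Y\|_2\lesssim\|E^Y\|_{L^2(D)}.$$
Hence
$$|e'\cdot(M_L(Y')-M_L(Y))e|\lesssim\|E^Y\|_{L^2(D)}\|E_*^Y\|_{L^2(D)}.\tag{2.10}$$

For every $z\in\mathbb T_L$ we have $\sum_{x\in G}w(z,x)\lesssim1$. To see this, let $y$ be a good point nearest to $z$. If $x\in G$ and $|z-x|\le R$, then $|y-x|\le2|z-x|$, so $w(z,x)\le2^dw(y,x)$ and (2.2) applies. By (2.3), there are $O(R^d)$ good points with $R<|z-x|\le2R$, and each contributes $O(R^{-d})$.

Next,
$$\|\Gamma^{\rm n}\sigma_b\|_{L^2(B(z))}\lesssim\|\sigma_b\|\sum_{x\in b}w(z,x).$$
This follows from $L^2$-boundedness if $\operatorname{dist}(z,b)\le r$, and from the kernel bound otherwise. Consequently $\|E^Y\|_{L^2(B(z))}\lesssim(1+h+H^*)(z)$. Since $k+1\ge2$, (2.6) yields
$$\int_D|E^Y|^2\lesssim\int_{D+B}(1+h+H^*)^2\lesssim|D+B|+\|h+H^*\|_{k+1}^{k+1}\lesssim\Theta_{k+1}+\Theta_1^{k+1}.$$
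The same argument applies to the transposed problem. By (2.10), $\sup|g_X-g_G|\lesssim\mathcal E_R(X)$. Together with (2.9), this proves the proposition for $R<\infty$.

**The case $R=\infty$.** Take $\Gamma^{\rm f}=0$. Then (2.5) gives $\max_b\|u_b\|\lesssim1$ directly. The second sum in (2.7) reduces to $\langle e',\widehat T_{k+1}u\rangle$, which is $O(\mathcal E_\infty(X))$ by (2.8). Step 5 holds with $h=H=0$. ∎

## 3. Proof of Theorem 1

Let $g_L=L^{-d}\,\mathbb E\,g_{\mathcal P_L}$. Put $\delta=\Lambda(\varepsilon|\log\varepsilon|)^k$ in case (i), and $\delta=\lambda_{k+1}|\log\lambda_1|^k$ in case (ii).

### 3.1 Averaging the deterministic bound

We first show that, uniformly in $L$,
$$[g_L]_k\lesssim\delta.\tag{3.1}$$
Since $[\cdot]_k$ is a seminorm, it suffices to prove $\mathbb E\,\mathcal E_R(\mathcal P_L)\lesssim L^d\delta$ for a suitable $R$.

Let $R_*\ge R_0\ell$, to be chosen, and put $\mathcal L=\log(R_*/\ell)$. If $L\ge R_*$, choose $R\in[R_*,2R_*]$ with $L/R\in\mathbb N$. Otherwise take $R=\infty$. In both cases, for distinct $x,y\in\mathcal P_L$ with $x\in z+Q_\ell$ and $y\in z'+Q_\ell$,
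$$w(x,y)\lesssim\omega(z-z'),\qquad\omega(z):=(\ell+|z|)^{-d}\mathbf 1_{|z|\le CR_*},\qquad\int_{\mathbb T_L}\omega\lesssim\mathcal L.$$
An expected sum of products of $w$ over $i$ distinct points is therefore bounded by a constant times the corresponding integral of products of $\omega$ against $f_i$.

Expanding the product in $W_j$ gives a sum over trees, which we integrate leaf by leaf. For $R=\infty$ this yields $\mathbb E\,\mathcal E_\infty\lesssim L^d\lambda_{k+1}\mathcal L^k$, which suffices for both choices of $R_*$ below.

Let $R<\infty$. A forest with $i$ vertices and $c$ components, each rooted in $Q$, contributes at most $C\lambda_iR^{dc}\mathcal L^{i-c}$. For integers $j,n$ with $jn\le2k$, expand $\theta_j(Q)^n$ as a sum over $n$ rooted $j$-tuples. If the tuples are disjoint, then $i=jn$ and $c=n$. Otherwise the union of their trees has at most $n-1$ components, and we keep a spanning forest, using $w\le1$. Thus
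$$\mathbb E\,\theta_j(Q)^n\lesssim\lambda_{jn}\mathcal L^{(j-1)n}+R^{-d}\mathcal L^{2k}\max_{i\le2k}\lambda_i.\tag{3.2}$$
For $1\le j\le k+1$, the integer $n_j=\lceil(k+1)/j\rceil$ satisfies $jn_j\le2k$.

*Case (i).* Take $R_*=R_0\ell\varepsilon^{-4k}$. Then $\mathcal L\simeq|\log\varepsilon|$, and the last term of (3.2) is $O(\Lambda\varepsilon^{2k})$. Hence
$$\mathbb E\,\theta_j(Q)^n\lesssim\frac\Lambda\varepsilon\big(\varepsilon^j\mathcal L^{j-1}\big)^n$$
for $n=1$ and $n=n_j$. By Hölder's inequality, the same bound holds for all real $n$ in between. In particular $\mathbb E\,\theta_j(Q)^{(k+1)/j}\lesssim\delta$. Another application of Hölder's inequality gives $\mathbb E\,\mathcal E_R\lesssim L^d\delta$.

*Case (ii).* Constants may now depend on $K,\eta$. Translating $z'$ to infinity in (1.4) gives $\lambda_i\lambda_j\le\lambda_{i+j}$ for $i+j\le 2k$.

We refine the first term of (3.2). The region where two of the $n$ tuples come within distance $\sqrt R$ contributes $O(R^{-d/2}\mathcal L^{2k})$, because this constraint can replace one root constraint. Elsewhere, (1.4) gives $f_{jn}\le\lambda_j^n+CR^{-\eta/2}$. So for some $\eta'=\eta'(d,k,\eta)>0$,
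$$\big(\mathbb E\,\theta_j(Q)^{n_j}\big)^{1/n_j}\lesssim\lambda_j\mathcal L^{j-1}+R^{-\eta'}.$$
Take $R_*=R_0\lambda_1^{-(k+1)/\eta'}$. Then $\mathcal L\simeq|\log\lambda_1|$ and $R^{-\eta'}\le\lambda_1^{k+1}\le\lambda_j$. For $j_1+\dots+j_m=k+1$, Hölder's inequality gives
$$L^{-d}\,\mathbb E\prod_i\Theta_{j_i}\lesssim\prod_i\lambda_{j_i}\mathcal L^{j_i-1}\lesssim\delta.$$
This proves (3.1).

### 3.2 Identifying the polynomial

Thinning with probability $s$ multiplies $f_j$ by $s^j$. It preserves (1.4), and it replaces $(\Lambda,\varepsilon)$ by $(s\Lambda,s\varepsilon)$ in (1.3). Apply (3.1) to $\mathcal P^{(2^{-n})}$ for each $n\ge0$. We obtain polynomials $P_n$ of degree at most $k$ with
$$\sup_{[0,2^{-n}]}|g_L-P_n|\lesssim2^{-n(k+1)}(1+n)^k\delta.$$
By equivalence of norms on polynomials, the coefficient of $p^j$ in $P_{n+1}-P_n$ is $O(2^{-n(k+1-j)}(1+n)^k\delta)$. These bounds are summable for $j\le k$. So $P_n$ converges to a polynomial $P$, and summing the tails gives
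$$|g_L(p)-P(p)|\lesssim\delta\,p^{k+1}\log^k(2/p)\qquad(0<p\le1).\tag{3.3}$$

Fix $L$. The derivative $g_X^{(k+1)}$ is a sum, over ordered $(k+1)$-tuples of distinct points, of expected $(k+1)$-fold differences of $M_L$. Each difference is $O(L^d)$. Since $\lambda_{k+1}<\infty$, Taylor's formula and (2.1) give
$$g_L(p)=\sum_{j=1}^kp^j\bar A_L^{(j)}+O_{L,\mathcal P}(p^{k+1}).$$
Comparison with (3.3) shows that $P(p)=\sum_{j=1}^kp^j\bar A_L^{(j)}$.

The functions $g_L$ are uniformly bounded, so by (3.3) the coefficients $\bar A^{(j)}_L$ are bounded in $L$. By (1.5), $g_L(p)\to\bar A(\mathcal P^{(p)})-A_1$ for each $p$. Every limit point $(a_j)$ of the coefficients therefore satisfies
$$\Big|\bar A(\mathcal P^{(p)})-A_1-\sum_{j=1}^kp^ja_j\Big|\lesssim\delta\,p^{k+1}\log^k(2/p).$$
Letting $p\to0$ shows that the limit point is unique. Taking $p=1$ gives the remainder bound. ∎

## 4. Proof of Theorem 2

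We work in the classical model, and constants may depend on $\beta$. On $\mathbb R^d$,
$$\Gamma(z)=\frac{d\,\hat z\otimes\hat z-\mathrm{Id}}{d|B||z|^d},\qquad \hat z=\frac z{|z|}.$$
The single-ball operator satisfies $te=\tau e$ for constant $e$.

### 4.1 Preliminaries

**Lemma 5.** For each $n\ge1$ there are $c,\rho>0$ with the following property. If $x_0=0$, $|x_1|\ge1/\rho$, $|x_{i+1}|\ge|x_i|/\rho$ for $1\le i<n$, and $|\hat x_i-e_1|\le\rho$ for $1\le i\le n$, then
$$|m_{11}(\{x_0,\dots,x_n\})|\ge c\,\Pi,\qquad\Pi:=\prod_{i=1}^n|x_i|^{-d}.$$

*Proof.* Use the whole-space version of (2.5), with singleton blocks and $\mathsf F=0$. For small $\rho$ its Neumann series converges absolutely. By inclusion–exclusion, $m$ is the sum over the walks that visit every point, with consecutive points distinct.

A step between $x_i$ and $x_l$ has norm $O(|x_{\max(i,l)}|^{-d})$, which is $O(\rho^d)$. Each walk contains a spanning tree. Rooting the tree at $x_0$ shows that its edges contribute $O(\Pi)$. Walks with more than $n$ steps therefore contribute $O(\rho^d\Pi)$ in total.

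The walks with $n$ steps visit each point once. For each step $xy$, the kernel on the two balls is $|x-y|^{-d}(\Gamma(e_1)+O(\rho))$. Such a walk thus contributes
$$\tau^{n+1}|B|\Big(\frac{d-1}d\Big)^n(1+O(\rho))\prod_{\text{steps }xy}|x-y|^{-d}$$
to $m_{11}$. These contributions all have the same sign, and that of the walk $x_0,\dots,x_n$ has size comparable to $\Pi$. Taking $\rho$ small proves the lemma. ∎

A *Poisson cluster process* attaches independent copies of a bounded random finite set $Y$ to Poisson parents of intensity $\zeta$. It has finite range of dependence. If $\alpha_i^Y$ are the factorial moment measures of $Y$, the multivariate Mecke formula gives those of the process:
$$\alpha_j=\sum_{\pi\text{ partition of }\{1,\dots,j\}}\ \bigotimes_{J\in\pi}c_{|J|},\qquad c_i=\zeta\int_{\mathbb R^d}\alpha_i^{Y+z}\,dz.\tag{4.1}$$
The measures $c_i$ add under independent superposition.

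Suppose the parents have intensity $\zeta s^{-d}$ with $\zeta\le\frac12$, and the inclusions of $Y$ lie in $CsB$. Rescale space and regard each cluster as one inclusion. Theorem 1(i) with $k=1$ then gives, uniformly in $s$,
$$\bar A=\mathrm{Id}+\zeta s^{-d}\,\mathbb EM(Y)+O(\zeta^2|\log\zeta|).\tag{4.2}$$

### 4.2 Part (a)

Let $s=\varepsilon^{-1/d}$. If $|X|=k+1$, then $m_L(X)$ is the coefficient of $p^{k+1}$ in $g_X$, so $|m_L(X)|\lesssim[g_X]_k$. Proposition 4 with $R=\infty$, followed by $L\to\infty$, gives
$$\int_{Q_s^{k+1}}|m|\lesssim s^d\log^ks.$$
On $Q_s^{k+1}$ let $h_0=\operatorname{sgn}(m_{11})\mathbf 1_{\operatorname{diam}\le\sqrt s}$. Integrating Lemma 5 in polar coordinates gives $\int m_{11}h_0\gtrsim s^d\log^ks$ for large $s$.

Let $\mathsf A_i$ denote averaging over $x_i\in Q_s$, and set $h=\prod_{i=0}^k(1-\mathsf A_i)h_0$. Then $h$ is symmetric, and its integral in any one variable vanishes. Also $|h-h_0|\lesssim s^{-d/2}$, because $|\mathsf A_ih_0|\lesssim s^{-d/2}$. For large $s$ we therefore have
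$$|h|\le2,\qquad\int m_{11}h\gtrsim s^d\log^ks.$$

Let $\mathcal P^\pm$ be the Poisson cluster processes with parent intensity $\varepsilon$ whose clusters consist of $k+1$ points with joint density $\varepsilon^{k+1}(1\pm h/2)$ on $Q_s^{k+1}$. By (4.1), $\lambda_j\simeq_j\varepsilon^j$. The range of dependence is $O(s)$, so (1.4) holds uniformly with $\eta=2d$.

The measures $\alpha_j^\pm$ agree for $j\le k$, and hence so do the first $k$ cluster coefficients. Furthermore, $\alpha^+_{k+1}-\alpha_{k+1}^-$ has density
$$(k+1)!\,\varepsilon^{k+2}\int h(x_0-z,\dots,x_k-z)\,dz,$$
where $h$ is extended by zero. Translation invariance of $m_L$ and (F1) give
$$\big(\bar A^{(k+1)}(\mathcal P^+)-\bar A^{(k+1)}(\mathcal P^-)\big)_{11}=\varepsilon^{k+2}\int m_{11}h\gtrsim\varepsilon^{k+1}|\log\varepsilon|^k.$$
By Theorem 1(i), both remainders $\mathcal R_{k+1}$ are $O(\varepsilon^{k+2}|\log\varepsilon|^{k+1})$. This proves (a). ∎

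### 4.3 Part (b)

We let a cloud of single points interact with a cloud of $k$-point clusters. Spreading this arrangement over many scales preserves the interaction but makes its contribution to the intensities small. Put
$$\mu=\varepsilon^{\frac{2k-2}{2k-1}},\qquad\nu=\varepsilon^{k-1},\qquad n=\lceil\varepsilon^{-2k}\rceil,\qquad\text{so that }\mu\nu=\varepsilon^{k-\frac1{2k-1}}.$$
Below, $p$ ranges over $\{0,\frac1{k+1},\dots,1\}$, and $\Delta$ is the finite difference of order $k+1$ on these nodes.

**Step 1: two clouds.** By Lemma 5, there is a $k$-point set $X_0$ with $m_{11}(X_0)\ne0$. The polynomial $q(p)=\mathbb EM(X_0^{(p)})$ then has $\deg q_{11}=k$.

Let $\mathcal U$ be Poisson with intensity $\mu$. Let $\mathcal V$ be an independent Poisson cluster process with cluster $X_0$ and parent intensity $\nu$. By (4.2),
$$a(p):=\bar A(\mathcal U^{(p)})-\mathrm{Id}=\mu p\tau|B|\,\mathrm{Id}+o(\mu),\qquad b(p):=\bar A(\mathcal V^{(p)})-\mathrm{Id}=\nu q(p)+o(\nu).$$
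Define
$$Y_s^1=\mathcal U\cap sB,\qquad Y_s^2=\mathcal V\cap sB(3e_1),\qquad Y_s^0=Y_s^1\cup Y_s^2.$$
By (F2) and bounded convergence, as $s\to\infty$ the matrices $s^{-d}\,\mathbb EM((Y_s^\iota)^{(p)})$ for $\iota=0,1,2$ converge to $\mathcal M(a,b)$, $\mathcal M(a,0)$ and $\mathcal M(0,b)$ respectively. Here
$$\mathcal M(a,b)e=\sum_{l\ge0}\int V(\Gamma V)^le,\qquad V=a\mathbf 1_B+b\mathbf 1_{B(3e_1)}.$$
Put $\Gamma_0=|B|^2\Gamma(3e_1)$, a diagonal matrix with positive first entry. The mean value property gives
$$\mathcal M(a,b)-\mathcal M(a,0)-\mathcal M(0,b)=a\Gamma_0b+b\Gamma_0a+O\big(|a||b|(|a|+|b|)\big).$$
The $(1,1)$ entry equals $2\tau|B|(\Gamma_0)_{11}\,\mu\nu\,p\,q_{11}(p)+o(\mu\nu)$. Since $p\,q_{11}(p)$ has degree $k+1$, its image under $\Delta$ is nonzero.

Choose $s_0\ge2\sqrt d$ so large that all the convergence errors above are at most $\varepsilon\mu\nu$ for $s\ge s_0$. Let $s_i=20^is_0$. For $\iota=0,1,2$, let $\mathcal P^\iota$ be the union of $n$ independent Poisson cluster processes. The $i$-th has cluster $Y^\iota_{s_i}$ and parent intensity $\Lambda n^{-1}s_i^{-d}$.

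**Step 2: intensities.** Evaluate $c_j$ on a product of unit cubes. At scale $s_i$, the contributing translations $z$ in (4.1) fill a volume $O(s_i^d)$. For each such $z$:

- tuples from the first cloud contribute at most $\mu^j$;
- tuples from the second cloud contribute $O_j(\nu^{\lceil j/k\rceil})$;
- mixed tuples contribute $O_j(1)$, and only if two cube centers are at a distance in $[s_i/2,6s_i]$.

The last condition holds for at most $j^2$ indices $i$. Partitions with at least two parts in (4.1) contribute $O_j(\Lambda^2)$. Thus all three processes, and their thinnings, satisfy
$$\lambda_j\lesssim_j\Lambda\big(\mu^j+\nu^{\lceil j/k\rceil}+n^{-1}+\Lambda\big)\lesssim\Lambda\varepsilon^{\min(j,2k-1)-1}.$$
For nodes $p\ne0$ they also satisfy $\lambda_1\gtrsim\Lambda\nu$, so $|\log\lambda_1|\simeq|\log\varepsilon|$.

**Step 3: the scales contribute additively.** Fix $\iota$ and $p$. Let $\mathcal B_i$, $\nabla\phi_i$ and $\bar A_i$ be the inclusion set, corrector gradient and effective matrix of the $i$-th thinned component. Put $\mathcal B=\bigcup_i\mathcal B_i$. The energy estimate gives $\mathbb E|\nabla\phi_i|^2\lesssim\mathbb E\mathbf 1_{\mathcal B_i}\lesssim\Lambda/n$. Set
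$$\tilde E=e+\sum_i\nabla\phi_i,\qquad J=\tilde E+(\beta-1)\sum_i\mathbf 1_{\mathcal B_i}(e+\nabla\phi_i).$$
The field $J$ is divergence-free, with mean $e+\sum_i(\bar A_i-\mathrm{Id})e$.

Let $A$ and $E$ be the coefficient and the true field of the union. The defect $\xi=A\tilde E-J$ is supported in $\mathcal B$ and satisfies
$$|\xi|\lesssim\sum_{i\ne l}\mathbf 1_{\mathcal B_i}\big(\mathbf 1_{\mathcal B_l}+|\nabla\phi_l|\big).$$
In $L^2(\mathbb P)$, the energy estimate and independence give $\|E-\tilde E\|\lesssim\|\xi\|\lesssim n\Lambda$. Since $\mathbb E[E-\tilde E]=0$,
$$|\bar Ae-\mathbb EJ|=\big|\mathbb E\,\mathbf 1_{\mathcal B}\big((\beta-1)(E-\tilde E)+\xi\big)\big|\lesssim n\Lambda^{3/2}=o(\Lambda\mu\nu).$$

**Step 4: conclusion.** Apply (4.2) with $\zeta=\Lambda/n$ to each $\bar A_i$. Steps 1 and 3 give
$$\Big|\Delta\Big[\bar A\big((\mathcal P^0)^{(p)}\big)-\bar A\big((\mathcal P^1)^{(p)}\big)-\bar A\big((\mathcal P^2)^{(p)}\big)\Big]_{11}\Big|\gtrsim\Lambda\mu\nu.$$
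All intensities are finite, so the cluster coefficients exist by Theorem 1(i). Thinning multiplies $\bar A^{(j)}$ by $p^j$, and $\Delta$ annihilates polynomials of degree at most $k$. We may therefore replace $\bar A$ by $\mathcal R_k$ in the last display. One of the finitely many processes $(\mathcal P^\iota)^{(p)}$ with $p\ne0$ then has $|\mathcal R_k|\gtrsim\Lambda\mu\nu$. ∎

## 5. Proof of Theorem 3

Assume $\lambda_2<\infty$. We use a trial field with constant polarization, as in Hashin and Shtrikman [13], and control its error by an $L^3$ estimate.

On $\mathbb T_L$, with $L>4\ell$, define for $x\in\mathcal P_L$
$$\rho_x=\min\big(\tfrac12\operatorname{dist}(x,\mathcal P_L\setminus\{x\}),\tfrac L4\big).$$
The balls $x+\rho_xB$ are disjoint. Set
$$\chi=\sum_{\rho_x>1}\mathbf 1_{B(x)},\qquad f=\sum_{\rho_x>1}\rho_x^{-d}\mathbf 1_{x+\rho_xB},\qquad D=\bigcup_{\rho_x\le1}B(x),\qquad\Sigma=|D|+\int f^3.$$
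The indicator of the inclusions is $\chi+\mathbf 1_D$. We have
$$\mathbb E\Sigma\lesssim\mathbb E\sum_x\min(1,\rho_x^{-2d})\lesssim\mathbb E\sum_{x\ne y}(\ell+|x-y|)^{-2d}+\lambda_1L^{-d}\lesssim\lambda_2L^d+\lambda_1L^{-d}.\tag{5.1}$$

For a unit vector $e$, let $Z_e=\Gamma(fe)+fe/d$. By Newton's theorem, for $\rho_x>1$ the field
$$\Gamma\big((\mathbf 1_{B(x)}-\rho_x^{-d}\mathbf 1_{x+\rho_xB})e\big)$$
vanishes outside $x+\rho_xB$, is uniformly bounded, and equals $-(1-\rho_x^{-d})e/d$ in $B(x)$. Hence
$$|\Gamma(\chi e)|\lesssim1+|Z_e|\quad\text{everywhere},\qquad\Gamma(\chi e)=Z_e-e/d\quad\text{on }\{\chi=1\}.\tag{5.2}$$
The field $Z_e$ is harmonic in each of these balls $x+\rho_xB$. Subharmonicity of $|Z_e|^2$, Hölder's inequality and (F1) give
$$\int|Z_e|^3\lesssim\Sigma,\qquad \int\chi|Z_e|^2\le\int f|Z_e|^2\le\|f\|_3\|Z_e\|_3^2\lesssim\Sigma.\tag{5.3}$$

Let $A=A^{\mathcal P_L}$ and $E=E^{\mathcal P_L}$. Put $\tilde E=e+\tau\Gamma(\chi e)$ and $J=\tilde E+\tau\chi e$, so that $J$ is divergence-free. Since $(\beta-1)(1-\tau/d)=\tau$,
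$$\xi:=A\tilde E-J=(\beta-1)(\tau\chi Z_e+\mathbf 1_D\tilde E).$$
By (5.2) and (5.3), $\int_D|\tilde E|^2\lesssim|D|+\int|Z_e|^3\lesssim\Sigma$. Therefore $\|\tilde E-E\|_2^2\lesssim\|\xi\|_2^2\lesssim\Sigma$. As $E$ minimizes the energy,
$$
\begin{aligned}
L^d+e\cdot M_L(\mathcal P_L)e&=\int\tilde E\cdot A\tilde E-\int(\tilde E-E)\cdot A(\tilde E-E)\\
&=\int e\cdot J+\int\tilde E\cdot\xi+O(\Sigma)\\
&=L^d+\tau\int\chi+\tau^2\int\chi\,e\cdot Z_e+O(\Sigma).
\end{aligned}
$$

Let $\bar\chi=L^{-d}\int\chi$. The Fourier symbol of $\Gamma$ has trace $-1$ at nonzero frequencies, so $\sum_ie_i\cdot\Gamma(\chi e_i)=\bar\chi-\chi$. By (5.2), $\sum_ie_i\cdot Z_{e_i}=\bar\chi$ on $\{\chi=1\}$. Summing over $e=e_i$ gives
$$L^{-d}\operatorname{tr}M_L(\mathcal P_L)=d\tau\bar\chi+\tau^2\bar\chi^2+O(L^{-d}\Sigma).$$

Finally, $\mathbb E\bar\chi^2\lesssim L^{-2d}\,\mathbb E|\mathcal P_L|^2\lesssim\lambda_2+\lambda_1L^{-d}$, and $\mathbb E\bar\chi+L^{-d}\,\mathbb E|D|\to\varphi$. Take expectations, use (5.1), and let $L\to\infty$ using (1.5). ∎

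## References

1. M. Duerinckx, A. Gloria, *The Clausius–Mossotti formula*, Asymptot. Anal. 134 (2023), 437–453; arXiv:2211.05379.
2. M. Duerinckx, A. Gloria, *On Einstein's effective viscosity formula*, Mem. Eur. Math. Soc. 7 (2023); arXiv:2008.03837.
3. M. Duerinckx, A. Gloria, *Effective viscosity of semi-dilute suspensions*, Sémin. Laurent Schwartz (2021–2022), Exp. III; arXiv:2301.00165.
4. M. Duerinckx, A. Gloria, *Analyticity of homogenized coefficients under Bernoulli perturbations and the Clausius–Mossotti formulas*, Arch. Ration. Mech. Anal. 220 (2016).
5. A. Giunti, C. Gu, J.-C. Mourrat, M. Nitzschner, *Smoothness of the diffusion coefficients for particle systems in continuous space*, Commun. Contemp. Math. 25 (2023).
6. M. Duerinckx, A. Gloria, *A short proof of Gevrey regularity for homogenized coefficients of the Poisson point process*, C. R. Math. 360 (2022).
7. D. Gérard-Varet, M. Hillairet, arXiv:1905.08208; D. Gérard-Varet, A. Mecherbet, arXiv:2004.05601; D. Gérard-Varet, arXiv:2008.06324.
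8. S. Campanato, *Proprietà di una famiglia di spazi funzionali*, Ann. Scuola Norm. Sup. Pisa 18 (1964).
9. B. U. Felderhof, G. W. Ford, E. G. D. Cohen, *Cluster expansion for the dielectric constant of a polarizable suspension*, J. Stat. Phys. 28 (1982).
10. E. M. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton, 1971.
11. V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
12. A. Bourgeat, A. Piatnitski, *Approximations of effective coefficients in stochastic homogenization*, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004).
13. Z. Hashin, S. Shtrikman, *A variational approach to the theory of the effective magnetic permeability of multiphase materials*, J. Appl. Phys. 33 (1962).
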